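\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Underdispersed Dispersion Models and their Two-Thirds Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to an absolute constant, how far a discrete dispersion model can be underdispersed when its convolution index varies continuously. A count distribution in such a model, with mean $\mu$ and standard deviation $\sigma$, satisfies $\mu\le 64\max(\sigma^2,\sigma^3)$. Conversely, every pair with $0<\mu\le\max(\sigma^2,\sigma^3)$ occurs. The smallest possible variance is hence of order $\mu^{2/3}$. The bound holds for every distribution whose probability generating function has no zeros in the unit disc, and it persists when the index is confined to a fine lattice. The converse comes from an explicit class of Mehler dispersion models, which is closed under thinning and factorial tilting and covers over-, equi- and underdispersion. The multivariate Mehler models have a continuous index and attain any positive-definite normalized covariance matrix once the means are large enough. We also prove a dimension-free two-thirds law for non-negative linear combinations, sharp in order for all means and weights. It implies that a stationary point process on $\mathbb R^d$ with continuous index has hyperuniformity exponent at most $d/3$.
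\end{abstract}

\section{Introduction}

Much of the usefulness of a dispersion model lies in its second parameter. This index is a convolution power, so it represents exposure or sample size, and in the normal, gamma and inverse Gaussian models it may be varied continuously (J{\o}rgensen, 1997). J{\o}rgensen and Kokonendji (2016) carried this structure over to count data, with the thinning of Steutel and van Harn (1979) in place of scaling. Their Poisson-Tweedie models give a good account of overdispersion. Their main underdispersed example, however, is the binomial, whose index is an integer. They ended by asking for a better understanding of underdispersion, and suggested their M-transformation as a possible tool. The gap is felt in practice, where Poisson-Tweedie variances with a negative dispersion parameter are fitted on the strength of moment assumptions alone (Bonat \emph{et al.}, 2018).

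Three obstacles stand in the way. The first is that an infinitely divisible count distribution is compound Poisson, and hence never underdispersed. The second is that the generating functions of familiar underdispersed distributions, such as the binomial and the COM-Poisson, have zeros, and a single zero forces the index onto a lattice. The third is multivariate. Poisson mixtures have positive semidefinite dispersion matrices, and infinitely divisible count vectors have non-negative correlations, so neither gives a free covariance structure.

There is nevertheless room between the infinitely divisible and the lattice cases. Letac \emph{et al.} (2002) determined the real convolution powers of the sum of a Bernoulli and a negative binomial variable. These may fill a half-line, and may be underdispersed, but the variance then exceeds half the mean. Much stronger underdispersion is known in quantum optics, from the photon counts of squeezed light (Yuen, 1976; Dodonov \emph{et al.}, 1994). Bondurant and Shapiro (1984) found that the smallest variance within that particular family is of order $\mu^{2/3}$.

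In this paper we show that the exponent $2/3$ is universal. If $\delta$ denotes the smallest gap between the admissible convolution powers of a count distribution, then
\begin{equation}\label{main}
\mu\,(1-\delta^2\mu^2)\le 64\max(\sigma^2,\sigma^3).
\end{equation}
In the other direction, we show that the photon count distributions extend to dispersion models whose index fills a half-line, in any dimension. These models reach every pair with $0<\mu\le\max(\sigma^2,\sigma^3)$. Underdispersion of any degree is hence compatible with a continuous index, but a small Fisher index $D=\sigma^2/\mu$ requires a mean of order $D^{-3}$. We claim no novelty for the photon count distributions with integer index, or for the rate $\mu^{2/3}$ within that family. To our knowledge, the bound (\ref{main}), its multivariate form and the existence theorems for a continuous index are new.

The closest earlier variance bound is due to Michelen and Sahasrabudhe (2022). For a polynomial generating function whose zeros lie in a fixed annulus and avoid a sector about the positive axis, they showed that the variance is at least proportional to the degree. Our hypothesis is one-sided, and leads to a different exponent. The key lemma is a quantitative relative of the boundary Schwarz lemma of Burns and Krantz (1994). A critical order three also appears in the half-plane version of Marcinkiewicz's theorem (Kamynin, 1979); see Eremenko and Fryntov (2021) for a quantitative form of the two-sided theorem.

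In Section~\ref{sec2} we consider index sets and their connection with zeros, and examine the M-transformation of the Poisson distribution. The Mehler dispersion models are introduced in Section~\ref{sec3}. In Section~\ref{sec4} we prove the two-thirds law, together with a bound on the lower tail. Section~\ref{sec5} treats the multivariate case and point processes. Appendix A lists the classical results that we use, and Appendix B contains the existence proof for the multivariate models.

\section{Index sets\label{sec2}}

We first fix the notation, and then show that the index set of a model is restricted by the zeros of its generating function. A \emph{count variable} is a random variable with values in $\{0,1,2,\ldots\}$, and $\mathbb N=\{1,2,\ldots\}$.

\subsection{Factorial dispersion models}

Let $X$ be a count variable with probability generating function (PGF) $f(z)=\E z^X$, mean $\mu$ and variance $\sigma^2<\infty$. Its factorial cumulant generating function (FCGF) is $C(t)=\log f(1+t)$. The \emph{dispersion} is $\ddot C(0)=\sigma^2-\mu$, and $X$ is underdispersed if this is negative. Binomial thinning by $0<c\le1$ replaces $C(t)$ by $C(ct)$, and factorial tilting replaces it by
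\[
C_\theta(t)=C(\theta+t)-C(\theta).
\]
The additive factorial dispersion model generated by $X$ consists of the distributions with FCGFs of the form $\lambda C_\theta$ (J{\o}rgensen and Kokonendji, 2016).

The \emph{index set} of $X$ is
\[
\Lambda=\{\lambda>0: f^\lambda \text{ agrees on } (0,1] \text{ with the PGF of a count variable}\},
\]
and always contains $\mathbb N$. Its \emph{mesh} is
\[
\delta=\inf\{|\lambda-\lambda'|:\lambda,\lambda'\in\Lambda,\ \lambda\ne\lambda'\}.
\]
We say that $X$ has a \emph{continuous index} if $\delta=0$. This is a weak requirement, satisfied for example when $\Lambda$ contains an interval. The product $\delta\mu$ is the smallest step by which the index can change the mean. It is the same for all convolution powers of $X$.

\subsection{Zeros and the mesh}

\begin{proposition}\label{zeros}
If $f$ has a zero of multiplicity $m$ in its open disc of convergence, then $\Lambda\subseteq m^{-1}\mathbb N$. In particular, $f$ has no such zeros if $\delta=0$. If $\delta>0$, there are an integer $g\ge1/\delta$ and a holomorphic function $F$ on the unit disc, positive on $(0,1)$, such that $f=F^g$. If $f$ has no zeros in the unit disc, such an $F$ exists for every $g$.
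\end{proposition}

\begin{proof}
Let $\lambda\in\Lambda$, and let $f_\lambda$ be the corresponding PGF. The function $f^\lambda$ is analytic along the positive radius of the disc of convergence of $f$. By Pringsheim's theorem, $f_\lambda$ converges in the same disc, where it satisfies $f_\lambda'/f_\lambda=\lambda f'/f$. Comparing residues, we see that $f_\lambda$ has a zero of order $\lambda m$, which is hence an integer.

If $f$ has zeros in the unit disc, let $g$ be the greatest common divisor of their multiplicities. Then $\lambda g$ is an integer for all $\lambda\in\Lambda$, so $\delta\ge1/g$. Since the disc is simply connected, $f$ has a holomorphic $g$th root. In the absence of zeros it has roots of all orders.
\end{proof}

\begin{example}[Binomial and COM-Poisson distributions]
The binomial distribution with $n$ trials and success probability $p$ has $\Lambda=n^{-1}\mathbb N$, so that $\delta\mu=p$. The PGF of an underdispersed COM-Poisson distribution is a non-constant entire function of order less than one. It therefore has a zero, and again $\delta>0$.
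\end{example}

The next result explains why, with a continuous index, underdispersion cannot persist under unlimited tilting.

\begin{proposition}\label{global}
If $\delta=0$, if $f$ is entire, and if $\ddot C(\theta)\le0$ for all large $\theta$, then $X$ is Poisson distributed.
\end{proposition}

\begin{proof}
Concavity bounds $\log f(x)$ above by a linear function for large $x$. Since $|f(z)|\le f(|z|)$, the function $f$ is of exponential type, and it has no zeros by Proposition~\ref{zeros}. Hadamard's factorization theorem gives $f(z)=e^{\mu(z-1)}$.
\end{proof}

\subsection{The M-transformation\label{secM}}

The M-transformation replaces $C(t)$ by $C(t/(1+at))$. It preserves the mean and lowers the variance by $2a\mu$. Applied to the Poisson distribution, it gives
\begin{equation}\label{MPois}
C(t)=\frac{\mu t}{1+at},
\end{equation}
with formal variance $(1-2a)\mu$. For $0<a<1/2$ this looks like an ideal underdispersed model, but it does not exist. The only singularity of $\exp C(z-1)$ is at the negative point $z=1-1/a$, contrary to Pringsheim's theorem. Even so, (\ref{MPois}) governs both sides of our problem. It becomes an FCGF after the addition of two logarithmic terms (Section~\ref{sec3}), and for $a=1/2$ it bounds every FCGF with continuous index from below on $-1<t\le0$ (Section~\ref{sectail}).

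\section{Mehler dispersion models\label{sec3}}

We now introduce a class of models with continuous index that covers both under- and overdispersion, and we find a region of means and variances that it attains.

\subsection{Definition and existence}

The \emph{Mehler distribution} is defined by the FCGF
\begin{equation}\label{Mehler}
C(t)=\frac{\nu t}{1-At}-\frac\lambda2\log(1-At)-\frac\lambda2\log(1-Bt),
\end{equation}
where
\begin{equation}\label{cond1}
\nu\ge0,\qquad B\ge0,\qquad (1+2A)(1+2B)\ge1.
\end{equation}
These conditions imply $A>-1/2$. For $A<0$ the first term of (\ref{Mehler}) has the form (\ref{MPois}).

\begin{theorem}\label{exist1}
Under (\ref{cond1}), the function (\ref{Mehler}) is the FCGF of a count variable for all real $\lambda\ge1$, and for all $\lambda\ge0$ if $A\ge0$. The index set of each of these distributions contains $[1,\infty)$.
\end{theorem}

\begin{proof}
Put $M=A/(1+A)$, $N=B/(1+B)$ and $\nu'=\nu/(1+A)^2$. Then $|M|<1$, $0\le N<1$ and $M+N\ge0$. The function $\exp C(z-1)$ is a positive multiple of
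\begin{equation}\label{pgf1}
(1-Mz)^{-\lambda/2}(1-Nz)^{-\lambda/2}\exp\frac{\nu'z}{1-Mz}.
\end{equation}
It is analytic on a disc of radius greater than one, and equals $1$ at $z=1$. We must show that its Taylor coefficients are non-negative, which is clear if $A\ge0$.

For $A<0$, put $q=-M\le N$ and $x^2=\nu'/q$. Mehler's formula for the monic Hermite polynomials $H_n$, orthogonal for the standard normal distribution, reads
\[
\sum_{n=0}^\infty \frac{q^nH_n(x)^2}{n!}\,z^n=(1-q^2z^2)^{-1/2}\exp\frac{\nu'z}{1+qz}.
\]
The ratio of (\ref{pgf1}) to this function is
\[
\exp\sum_{n=1}^\infty\left[N^n-q^n+(\lambda-1)\{N^n+(-q)^n\}\right]\frac{z^n}{2n},
\]
and every bracket is non-negative when $\lambda\ge1$. This proves existence. Multiplying $C$ by a number not less than one increases $\nu$ and $\lambda$ without changing $A$ and $B$, which gives the last statement.
\end{proof}

The class contains the Poisson ($A=B=0$), P\'olya-Aeppli ($\lambda=0$) and negative binomial ($\nu=0$, $A=B$) distributions. For fixed $A$ and $B$, convolution adds the parameters $(\nu,\lambda)$. Thinning multiplies $(\nu,A,B)$ by $c$. Factorial tilting by $\theta\ge0$ in the domain of $C$ replaces $(\nu,A,B)$ by
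\[
\left(\frac{\nu}{(1-A\theta)^2},\ \frac A{1-A\theta},\ \frac B{1-B\theta}\right).
\]
The last condition in (\ref{cond1}) reads $A+B+2AB\ge0$, and both operations preserve it. The probabilities $p_n$ may be computed from $p_0=\exp C(-1)$ and the recursion
\[
np_n=\sum_{j=1}^n\left\{j\nu'M^{j-1}+\frac\lambda2(M^j+N^j)\right\}p_{n-j}.
\]

\subsection{Means and variances}

Expanding (\ref{Mehler}), we obtain
\[
\mu=\nu+\frac\lambda2(A+B),\qquad \sigma^2=\mu+2\nu A+\frac\lambda2(A^2+B^2).
\]

\begin{theorem}\label{attain}
If $0<\mu\le\max(\sigma^2,\sigma^3)$, there is a Mehler distribution with mean $\mu$, variance $\sigma^2$ and index set containing $[1,\infty)$.
\end{theorem}

\begin{proof}
If $\sigma^2\ge\mu$, take $\lambda=B=0$, $\nu=\mu$ and $1+2A=\sigma^2/\mu$. Otherwise $\sigma^2<\mu\le\sigma^3$, so that $\mu>1$. For $(4\mu)^{-1/3}\le u\le1$, take
\[
\lambda=1,\qquad 1+2A=u,\qquad 1+2B=u^{-1},\qquad \nu=\mu-\frac{(1-u)^2}{4u}>0.
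\]
The mean is then $\mu$, and the variance is
\[
\nu u+\frac{(u^{-1}-u)^2}{8}\le\mu u+\frac1{8u^2}.
\]
The variance is continuous in $u$ and equals $\mu$ at $u=1$. At $u=(4\mu)^{-1/3}$ it is at most $3\cdot2^{-5/3}\mu^{2/3}<\mu^{2/3}\le\sigma^2$. The intermediate value theorem completes the proof.
\end{proof}

\section{The two-thirds law\label{sec4}}

We now show that no other model can improve on Theorem~\ref{attain} by more than a constant factor. The idea is that a small variance makes the phase of the characteristic function nearly linear on an interval. The absence of zeros makes the phase bend, by an amount proportional to the mean. Comparing the two effects gives the bound.

\subsection{A boundary inequality}

A holomorphic function $h$ on the half-plane $\re w>0$ is called \emph{positive-real} if $\re h\ge0$ and $h$ is real on $(0,\infty)$. The facts that we need about such functions are collected in Appendix A.

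\begin{lemma}\label{key}
Let $h$ be positive-real, and let $T>0$. Suppose that $h(w)/w$ extends continuously to the union of the half-plane and the segment $i[-T,T]$, with value $m$ at $w=0$. Suppose also that there are constants $\epsilon,\eta\ge0$ and a real function $\phi$ such that
\begin{equation}\label{hyp}
|h(i\omega)-i\phi(\omega)|\le\epsilon\omega^2,\qquad \phi(\omega)\le m\omega-\eta\omega^3\qquad\text{for }0\le\omega\le T.
\end{equation}
Then
\[
\eta\le\frac{8\epsilon}{\pi T}\qquad\text{and}\qquad ms-h(s)\le\epsilon s^2+\frac{8\epsilon}{\pi T}s^3\quad\text{for }s>0.
\]
\end{lemma}

\begin{proof}
By Appendix A,
\[
\frac{h(w)}w=\kappa+\int_{(0,\infty)}\frac{\rho(d\tau)}{w^2+\tau^2},\qquad m=\kappa+\int_{(0,\infty)}\frac{\rho(d\tau)}{\tau^2},
\]
with $\kappa\ge0$ and $\rho\ge0$. On $(0,T]$ the measure $\rho$ has density
\begin{equation}\label{dens}
\frac2\pi\re h(i\tau)\le\frac2\pi\epsilon\tau^2.
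\end{equation}
Put $J=\int_{(T,\infty)}\tau^{-4}\rho(d\tau)$.

Let $\langle\cdot\rangle$ denote the average over $\omega\in(-T,T)$ with the arcsine density $\pi^{-1}(T^2-\omega^2)^{-1/2}$. Then $\langle|\omega|\rangle=2T/\pi$, $\langle\omega^2\rangle=T^2/2$, and
\[
\left\langle(\zeta+i\omega)^{-1}\right\rangle=(\zeta^2+T^2)^{-1/2}\qquad\text{for }\re\zeta>0,
\]
with the principal branch. By partial fractions, for $x,\tau>0$,
\[
\left\langle\frac1{(x+i\omega)^2+\tau^2}\right\rangle=\frac1\tau\im\left\{(x-i\tau)^2+T^2\right\}^{-1/2}.
\]
This kernel is non-negative, because the expression in braces has negative imaginary part. For $\tau>T$ it converges as $x\downarrow0$ to
\[
\frac1{\tau\sqrt{\tau^2-T^2}}\ge\frac1{\tau^2}+\frac{T^2}{2\tau^4}.
\]
We now average $h(w)/w$ along $w=x+i\omega$ and let $x\downarrow0$. Using continuity on the left, and Fubini's theorem, Fatou's lemma and (\ref{dens}) on the right, we obtain
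\[
\left\langle\frac{h(i\omega)}{i\omega}\right\rangle\ge\kappa+\int_{(T,\infty)}\frac{\rho(d\tau)}{\tau^2}+\frac{T^2}2J\ge m-\frac{2\epsilon T}\pi+\frac{T^2}2J.
\]
Since $h(-i\omega)$ is the conjugate of $h(i\omega)$, the left-hand side is the average of $\im h(i|\omega|)/|\omega|$. By (\ref{hyp}) it is at most $m-\eta T^2/2+2\epsilon T/\pi$. Hence
\[
\eta+J\le\frac{8\epsilon}{\pi T},
\]
which proves the first inequality. The second follows from this bound on $J$, since by (\ref{dens})
\[
ms-h(s)=\int\frac{s^3\rho(d\tau)}{\tau^2(s^2+\tau^2)}\le\frac{2\epsilon}\pi\int_0^\infty\frac{s^3\,d\tau}{s^2+\tau^2}+Js^3=\epsilon s^2+Js^3.\qedhere
\]
\end{proof}

The variance enters through the following elementary estimate. If $Y$ has mean $m$ and variance $\sigma^2$, then $|\E e^{-i\theta(Y-m)}-1|\le\sigma^2\theta^2/2$. Taking the principal logarithm, and using $-\log(1-x)\le2x\log2$ for $0\le x\le1/2$, we find
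\begin{equation}\label{cf}
\E e^{-i\theta Y}=\exp\{-im\theta+G(\theta)\},\qquad |G(\theta)|\le\sigma^2\theta^2\log2\qquad\text{for }\sigma|\theta|\le1,
\end{equation}
where $G$ is continuous.

\subsection{The variance bound}

\begin{theorem}[Two-thirds law]\label{twothirds}
Every count variable with mean $\mu$, variance $\sigma^2<\infty$ and mesh $\delta$ satisfies
\[
\mu\,(1-\delta^2\mu^2)\le64\max(\sigma^2,\sigma^3).
\]
If the PGF has no zeros in the open unit disc, and in particular if the index is continuous, then $\mu\le64\max(\sigma^2,\sigma^3)$.
\end{theorem}

\begin{proof}
We may assume that $\mu>0$. Suppose that $f=F^g$ as in Proposition~\ref{zeros}, and that $\beta=\mu/g<1$. We shall prove that
\begin{equation}\label{goal}
\mu(1-\beta^2)\le64\max(\sigma^2,\sigma^3).
\end{equation}
This suffices. Indeed, if $0<\delta\mu<1$ we may choose $g$ with $\beta\le\delta\mu$, if $\delta\mu\ge1$ the first inequality is trivial, and in the zero-free case we let $g\to\infty$.

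We have $|F|<1$ in the unit disc, and $F$ is real on $(-1,1)$. Hence
\[
h(w)=\frac{1-F(z)}{1+F(z)},\qquad z=\frac{1-w}{1+w},
\]
is positive-real. The boundary point $w=i\omega$ corresponds to $z=e^{-i\theta}$, where $\omega=\tan(\theta/2)$. Put $\theta_0=\min(1,1/\sigma)$ and $T=\tan(\theta_0/2)$.

By (\ref{cf}), $f$ does not vanish on the arc $|\theta|\le\theta_0$. So $F$ extends continuously to this arc, with $F(1)=1$, and
\[
F(e^{-i\theta})=\exp\{-i\beta\theta+G(\theta)/g\},\qquad h(i\omega)=\tanh\left(\frac{i\beta\theta}2-\frac{G(\theta)}{2g}\right).
\]
The argument of $\tanh$ has imaginary part at most $(1+\log2)/2<0.85$ in absolute value, so $h$ is finite on the segment. Since $f'$ is continuous on the closed disc, $h(w)/w\to\beta$ as $w\to0$. The continuity hypothesis of Lemma~\ref{key} hence holds with $m=\beta$.

Let $\phi(\omega)=\tan(\beta\arctan\omega)$, so that $i\phi(\omega)=\tanh(i\beta\theta/2)$. In the strip $|\im u|\le0.85$ the derivative of $\tanh u$ is bounded by $1/\cos^2(0.85)<2.3$. Using (\ref{cf}) and $\theta\le2\omega$, we get
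\[
|h(i\omega)-i\phi(\omega)|\le2.3\,\frac{4\sigma^2\omega^2\log2}{2g}\le\epsilon\omega^2,\qquad\epsilon=\frac{3.2\,\sigma^2}g.
\]
By the convexity of the tangent, $0\le\phi(\omega)\le\beta\omega$. Since $1+T^2<1.3$, it follows that
\[
\beta-\phi'(\omega)=\beta\,\frac{\omega^2-\phi(\omega)^2}{1+\omega^2}\ge\frac{\beta(1-\beta^2)\omega^2}{1.3}\qquad\text{for }0\le\omega\le T.
\]
Integration shows that (\ref{hyp}) holds with $\eta=\beta(1-\beta^2)/3.9$. Lemma~\ref{key} and $T\ge\theta_0/2$ now give
\[
\mu(1-\beta^2)\le\frac{3.9\cdot8\cdot3.2\cdot2}{\pi}\,\frac{\sigma^2}{\theta_0}\le64\max(\sigma^2,\sigma^3),
\]
which is (\ref{goal}).
\end{proof}

The factor $1-\delta^2\mu^2$ must vanish at $\delta\mu=1$, as a positive constant $X$ shows. For $\delta\mu\le1/2$, on the other hand, the theorem says that a lattice of indices is no better than a continuum, apart from a factor $4/3$. To beat the two-thirds law, each step of the index must add almost a whole unit, or more, to the mean.

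The following corollary restates Theorems~\ref{attain} and~\ref{twothirds} in terms of the Fisher index.

\begin{corollary}\label{Fisher}
A count variable with continuous index and Fisher index $0<D<1/64$ has mean at least $2^{-12}D^{-3}$. For every $0<D\le1$ and $\mu\ge D^{-3}$, there is a count variable with Fisher index $D$, mean $\mu$ and index set containing $[1,\infty)$.
\end{corollary}

\begin{proof}
If $D<1/64$, Theorem~\ref{twothirds} gives $\mu\le64(D\mu)^{3/2}$. If $\mu\ge D^{-3}$, then $\mu\le(D\mu)^{3/2}$, and Theorem~\ref{attain} applies.
\end{proof}

\subsection{The lower tail\label{sectail}}

The second half of Lemma~\ref{key} controls the whole lower tail in terms of the variance. We state the result for general non-negative variables, as needed in Section~\ref{sec5}. Define
\[
\psi(s)=s-2\tanh(s/2).
\]
Then $\psi(s)\sim s^3/12$ as $s\downarrow0$, and $\psi(s)\ge s^3/12-s^5/120\ge3s^3/40$ for $0\le s\le1$.

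\begin{theorem}\label{tail}
Let $Y\ge0$ have mean $m$ and variance $\sigma^2<\infty$, and suppose that $\E e^{-sY}\ne0$ for $\re s>0$. Then
\begin{equation}\label{upper}
\log\E e^{-s(Y-m)}\le\sigma^2s^2+2\sigma^3s^3\qquad\text{for }s>0.
\end{equation}
If $\sigma>0$, then $P(Y\le m-x\sigma)\le\exp(-x^{3/2}/7)$ for $x\ge1$. If $Y$ is also a count variable, then
\begin{equation}\label{lower}
\log\E e^{-s(Y-m)}\ge m\,\psi(s)\qquad\text{for }s>0.
\end{equation}
\end{theorem}

\begin{proof}
For (\ref{upper}) we may assume that $\sigma>0$. The function $h(s)=-\log\E e^{-sY}$ is positive-real. By (\ref{cf}) it satisfies the hypotheses of Lemma~\ref{key} with $T=1/\sigma$, $\phi(\omega)=m\omega$, $\eta=0$ and $\epsilon=\sigma^2\log2$. Since $(8/\pi)\log2<2$, this proves (\ref{upper}). Markov's inequality with $s=\sqrt x/(3\sigma)$ then gives the exponent
\[
-\tfrac13x^{3/2}+\tfrac19x+\tfrac2{27}x^{3/2}\le-\tfrac4{27}x^{3/2}\le-\tfrac17x^{3/2}.
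\]

For a count variable, the hypothesis says that $f$ has no zeros with $0<|z|<1$. If $f$ also has no zero at the origin, then $h(w)=-\log f\{(1-w)/(1+w)\}$ is positive-real, and $h(w)/w\to2m$ as $w\downarrow0$. Hence $h(w)\le2mw$ by Appendix A, and the choice $w=\tanh(s/2)$ gives (\ref{lower}).

The assertion (\ref{lower}) is to be read with the proviso $P(Y=0)>0$, which excludes a zero at the origin. This proviso holds whenever the index is continuous, by Proposition~\ref{zeros}.
\end{proof}

The inequality (\ref{lower}) is Julia's lemma, and says that $C(t)\ge\mu t/(1+t/2)$ for $-1<t\le0$. This is the extremal property of the M-transformed Poisson mentioned in Section~\ref{secM}. Applied to the Mehler distributions with $\mu=\sigma^3\to\infty$, it also shows that the cubic term in (\ref{upper}) cannot be dropped. At this boundary the central limit theorem necessarily fails.

\begin{corollary}
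Let $X_n$ be count variables with continuous index, means $\mu_n$ and finite standard deviations $\sigma_n\to\infty$. If $Z_n=(X_n-\mu_n)/\sigma_n$ converges in distribution to a standard normal variable, then $\mu_n=o(\sigma_n^3)$.
\end{corollary}

\begin{proof}
Fix $x>0$. By (\ref{upper}), the variables $e^{-xZ_n}$ are bounded in $L^2$, so $\log\E e^{-xZ_n}\to x^2/2$. By (\ref{lower}),
\[
\frac{x^3}{12}\limsup_{n\to\infty}\frac{\mu_n}{\sigma_n^3}\le\frac{x^2}2.
\]
Now let $x\to\infty$.
\end{proof}

\section{Multivariate models and point processes\label{sec5}}

We now turn to count vectors $X=(X_1,\ldots,X_k)^\top$. The FCGF is $C(t)=\log f(1+t_1,\ldots,1+t_k)$, and the index set and mesh are defined as before. We write $[t]$ for the diagonal matrix with diagonal $t$. The dispersion matrix is then $S=\mathrm{Cov}(X)-[\mu]$. Matrix inequalities refer to the positive semidefinite order, and $\|\cdot\|$ is the operator norm.

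\subsection{Multivariate Mehler models}

For $\alpha\in\mathbb R^k$ and real symmetric matrices $A$ and $B$, consider
\begin{equation}\label{MehlerK}
C(t)=\alpha^\top(I-[t]A)^{-1}[t]\alpha-\frac\lambda2\log\det(I-[t]A)-\frac\lambda2\log\det(I-[t]B),
\end{equation}
subject to
\begin{equation}\label{condK}
I+2B\succ0,\qquad I+2A\succeq(I+2B)^{-1}.
\end{equation}

\begin{theorem}\label{existK}
Under (\ref{condK}), the function (\ref{MehlerK}) is the FCGF of a count vector for all $\lambda\in\mathbb N\cup[2k,\infty)$. If $(I+2A)(I+2B)=I$ and $A$ has rank at most one, the same holds for all $\lambda\ge1$.
\end{theorem}

The proof is given in Appendix B. Condition (\ref{condK}) is equivalent to
\[
\begin{pmatrix}I+2A&I\\I&I+2B\end{pmatrix}\succeq0.
\]
From this form we see that the class is closed under taking margins. It is also closed under componentwise thinning, which replaces $\alpha$, $A$ and $B$ by $[c]^{1/2}\alpha$, $[c]^{1/2}A[c]^{1/2}$ and $[c]^{1/2}B[c]^{1/2}$. Multiplying $C$ by $x>0$ replaces $(\alpha,\lambda)$ by $(x^{1/2}\alpha,x\lambda)$. The first two factorial cumulants are
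\begin{equation}\label{momK}
\mu_i=\alpha_i^2+\frac\lambda2(A_{ii}+B_{ii}),\qquad S_{ij}=2\alpha_i\alpha_jA_{ij}+\frac\lambda2(A_{ij}^2+B_{ij}^2).
\end{equation}

The next theorem shows that the covariance structure is completely free when the means are large. It allows negative correlations, and dispersion matrices that are negative definite or indefinite.

\begin{theorem}\label{cov}
Let $R$ be a symmetric matrix with $rI\preceq R\preceq r^{-1}I$, where $0<r\le1$. If $\min_i\mu_i\ge20kr^{-3}$, there is a Mehler vector with mean $\mu$, covariance matrix $[\mu]^{1/2}R[\mu]^{1/2}$ and index set containing $[1,\infty)$.
\end{theorem}

\begin{proof}
Take $\lambda=2k$ and $B=r^{-1}I$. Put $A_0=(R-I)/2$ and $\mu_*=\min_i\mu_i$. Let $\mathcal B$ be the set of symmetric matrices $A$ with $\|A-A_0\|\le r/4$. For $A\in\mathcal B$ we have $\|A\|\le r^{-1}$ and $I+2A\succeq(r/2)I$, so (\ref{condK}) holds. Define
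\[
\epsilon_i=\frac{k(A_{ii}+r^{-1})}{\mu_i},\qquad\alpha_i=\{\mu_i(1-\epsilon_i)\}^{1/2},\qquad Q=(I-[\epsilon])^{1/2},
\]
noting that $0\le\epsilon_i\le2k/(r\mu_*)<1$. By (\ref{momK}) the mean is $\mu$, and the covariance matrix is the required one if and only if
\begin{equation}\label{fix}
A=A_0+(A-QAQ)-\frac k2[\mu]^{-1/2}(A\circ A+r^{-2}I)[\mu]^{-1/2},
\end{equation}
where $\circ$ is the entrywise product. Now
\[
\|A-QAQ\|\le2\|A\|\max_i\epsilon_i\le\frac{4k}{r^2\mu_*}.
\]
By Schur's inequality $\|A\circ A\|\le\|A\|^2$, the last term of (\ref{fix}) has norm at most $k/(r^2\mu_*)$. The sum of these two bounds is at most $r/4$. The right-hand side of (\ref{fix}) is hence a continuous map of $\mathcal B$ into itself, and Brouwer's theorem provides a solution. The statement about the index set follows from Theorem~\ref{existK}, since $\lambda=2k$.
\end{proof}

By Corollary~\ref{Fisher}, the power $r^{-3}$ cannot be improved, even for $k=1$.

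\subsection{The multivariate two-thirds law}

For a linear combination with non-negative weights, the mean in the two-thirds law is replaced by a cubic form in the weights. The constants do not depend on the dimension.

\begin{theorem}\label{multi}
Let $c\in[0,1]^k$, and let $\mu$ be a non-negative vector.
\begin{enumerate}
\item If $X$ is a count vector with continuous index, mean $\mu$ and finite second moments, then $\sigma_c^2=\Var(c^\top X)$ satisfies
\[
\sum_{i=1}^kc_i^3\mu_i\le40\max(\sigma_c^2,\sigma_c^3).
\]
\item If $\sum_ic_i^3\mu_i\ge5/4$, there is a Mehler vector with mean $\mu$ and index set containing $[1,\infty)$, such that
\[
\sigma_c^2\le\frac32\Bigl(\sum_{i=1}^kc_i^3\mu_i\Bigr)^{2/3}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
1. Passing to a margin can only enlarge the index set, so we may assume that all $c_i>0$. We first show that $f$ has no zeros in the open unit polydisc. Otherwise, restrict $f$ to the complex line through a zero and a point of $(0,1)^k$. This line meets the polydisc in a convex set, on which the restriction has a zero of some finite multiplicity $m$. For $\lambda\in\Lambda$ the identity $f\,df_\lambda=\lambda f_\lambda\,df$ holds throughout the polydisc. As in Proposition~\ref{zeros}, it follows that $\Lambda\subseteq m^{-1}\mathbb N$, contrary to $\delta=0$.

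Put $\omega_i=\tanh(c_i/2)$ and $z_i(w)=(1-\omega_iw)/(1+\omega_iw)$. The function $h(w)=-\log f(z(w))$ is positive-real, and $h(w)/w\to2\sum_i\omega_i\mu_i$ as $w\downarrow0$. Hence $h(1)\le2\sum_i\omega_i\mu_i$. Since $z_i(1)=e^{-c_i}$, this reads
\[
\log\E e^{-c^\top(X-\mu)}\ge\sum_i\mu_i\psi(c_i)\ge\frac3{40}\sum_ic_i^3\mu_i.
\]
The Laplace transform of $c^\top X$ has no zeros in the right half-plane. By (\ref{upper}) with $s=1$, the left-hand side is at most $\sigma_c^2+2\sigma_c^3\le3\max(\sigma_c^2,\sigma_c^3)$, which proves the claim.

2. For $0\le x\le1/4$, define
\[
\alpha_i=\left(\frac{\mu_i}{1+xc_i^2}\right)^{1/2},\qquad n_j=\sum_ic_i^j\alpha_i^2,\qquad u=\frac{n_3^{2/3}}{n_2}.
\]
Then $n_4\le n_3\le n_2$ and $1\le n_3\le\sum_ic_i^3\mu_i$, so that $0<u\le1$. Let $e$ be the unit vector with entries $c_i\alpha_i/\sqrt{n_2}$. Take $\lambda=1$, $A=a\,ee^\top$ and $B=b\,ee^\top$, where $1+2a=u$ and $1+2b=u^{-1}$. By the second part of Theorem~\ref{existK}, this defines a count vector whose index set contains $[1,\infty)$.

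We have $0\le-a\le b\le1/(2u)$, and hence
\[
0\le\frac{a+b}{2n_2}\le\frac14n_3^{-2/3}\le\frac14.
\]
By continuity we may choose $x$ such that $x=(a+b)/(2n_2)$. Then (\ref{momK}) shows that the mean is $\mu$, and that
\[
\sigma_c^2=un_2+\frac{a+b}2\,\frac{n_4}{n_2}+\frac{a^2+b^2}2\,\frac{n_3^2}{n_2^2}\le n_3^{2/3}+\frac14n_3^{1/3}+\frac14n_3^{2/3}\le\frac32n_3^{2/3}.\qedhere
\]
\end{proof}

The restriction to non-negative weights is essential. If $X_1=X_2$ is Poisson distributed, the pair is infinitely divisible and $X_1-X_2$ has variance zero.

\subsection{Point processes}

Because Theorem~\ref{multi} is dimension-free, it passes to point processes. The index set of a point process is the set of $\lambda>0$ for which the $\lambda$th power of its probability generating functional is again such a functional.

Let $N$ be a stationary point process on $\mathbb R^d$ with intensity $\varrho>0$ and locally finite second moments. Write $N(c)=\int c\,dN$. The Bartlett spectrum $\Gamma$ is a translation-bounded measure such that $\Var N(c)=\int|\hat c|^2d\Gamma$ for smooth $c$ of compact support (Daley and Vere-Jones, 2003, Ch.~8). We say that $N$ is hyperuniform with exponent $\gamma>0$ if
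\[
\Gamma\{\xi:|\xi|\le r\}=O(r^{d+\gamma})\qquad\text{as }r\downarrow0;
\]
see Torquato and Stillinger (2003). This is the strongest kind of large-scale underdispersion.

\begin{corollary}\label{pp}
Suppose that $N$ has a continuous index. For every measurable $c:\mathbb R^d\to[0,1]$ with compact support, $\sigma_c^2=\Var N(c)$ satisfies
\[
\varrho\int c(x)^3dx\le40\max(\sigma_c^2,\sigma_c^3).
\]
In particular, if $N$ is hyperuniform with exponent $\gamma$, then $\gamma\le d/3$.
\end{corollary}

\begin{proof}
The counts in finitely many disjoint bounded sets form a vector with continuous index. Theorem~\ref{multi} hence gives the inequality for simple functions. The general case follows by uniform approximation on the support of $c$, under which $N(c)$ converges in $L^2$.

Now let $c\ne0$ be smooth, and put $c_L(x)=c(x/L)$. By hyperuniformity and translation-boundedness, $\Gamma\{|\xi|\le r\}$ is bounded by a constant times $r^{d+\gamma}$ for all $r>0$. Since $\hat c$ decays rapidly,
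\[
\Var N(c_L)=L^{2d}\int|\hat c(L\xi)|^2\,\Gamma(d\xi)=O(L^{d-\gamma}).
\]
The inequality shows that this variance is at least a constant times $L^{2d/3}$ for large $L$. Hence $\gamma\le d/3$.
\end{proof}

\section{Discussion}

We have shown that underdispersion does not force a count model to have an integer index, and we have found its cost. The attainable means and variances are described, up to an absolute constant, by $\mu\le\max(\sigma^2,\sigma^3)$. The Mehler models fill this region, contain several standard overdispersed distributions, and keep the closure properties that motivate factorial dispersion models. They also show what the M-transformation contributes. It does not produce an underdispersed distribution from the Poisson on its own, but it supplies the leading term of a family that is optimal in order.

In the multivariate case, Theorem~\ref{cov} provides genuine count distributions behind a fully general second-moment specification when the means are large. Theorem~\ref{multi} and Corollary~\ref{pp} give the corresponding limits for count vectors and point processes.

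Several questions remain open. Our results are sharp in order but not in the constant. Taking $s=\sigma^{-1/2}$ in (\ref{upper}) and (\ref{lower}) gives $\mu\le\{24+o(1)\}\sigma^3$ as $\sigma\to\infty$. Together with the proof of Theorem~\ref{attain}, this places the smallest value of $\sigma^2/\mu^{2/3}$, for large $\mu$, between $0.12$ and $0.95$. We do not know whether the Mehler models are asymptotically optimal, or whether the factor $k$ in Theorem~\ref{cov} is needed. We have not shown that the exponent $d/3$ is attained by a stationary process. Finally, it would be interesting to obtain the Mehler models as limits, in the way that the Poisson-Tweedie models arise from power asymptotics.

\section*{Appendix A: Positive-real functions and Riesz measures}

This appendix states the two classical results used in the paper.

The first is the Herglotz-Nevanlinna representation (Donoghue, 1974, Ch.~II), rotated to the right half-plane and symmetrized. Every positive-real function has the form
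\[
h(w)=\kappa w+\int_{[0,\infty)}\frac w{w^2+\tau^2}\,\rho(d\tau),
\]
where $\kappa\ge0$ and $\rho$ is a positive measure with $\int(1+\tau^2)^{-1}\rho(d\tau)<\infty$. Suppose that $h(w)/w$ has a finite limit $m$ as $w\downarrow0$. By monotone convergence, $\rho$ then has no atom at zero, and
\[
m=\kappa+\int\tau^{-2}\rho(d\tau),\qquad h(w)\le mw\quad\text{for }w>0.
\]
If $h$ extends continuously to $i(0,T]$, the Stieltjes inversion formula shows that $\rho$ has density $(2/\pi)\re h(i\tau)$ on $(0,T]$.

The second is the existence of the Wishart, or Riesz, measures (Faraut and Kor\'anyi, 1994, Ch.~VII; see also Scott and Sokal, 2014). For $\nu\in\{0,1,\ldots,k-1\}\cup(k-1,\infty)$ there is a positive measure $\mathcal R_\nu$ on the real positive semidefinite $k\times k$ matrices such that
\[
\int e^{-\tr(\Theta W)}\,\mathcal R_\nu(dW)=(\det\Theta)^{-\nu/2}.
\]
This holds for every complex symmetric $\Theta$ with positive-definite real part, the power being continued analytically from real $\Theta$.

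\section*{Appendix B: Proof of Theorem \ref{existK}}

We first treat the case $(I+2A)(I+2B)=I$, and then obtain the general case as a margin in dimension $2k$.

Assume that $(I+2A)(I+2B)=I$. Put $M=A(I+A)^{-1}$ and $v=(I+A)^{-1}\alpha$. Then $\|M\|<1$ and $B(I+B)^{-1}=-M$. With $Z=[z]=I+[t]$ we have
\[
I-[t]A=(I-ZM)(I+A),\qquad [t]=Z(I+A)^{-1}-(I-ZM).
\]
It follows that $\exp C(t)$ is a positive multiple of
\begin{equation}\label{pgfK}
\det(I-ZMZM)^{-\lambda/2}\exp\{v^\top(I-ZM)^{-1}Zv\}.
\end{equation}
This function is analytic on a polydisc of radius greater than one, so it suffices to show that its Taylor coefficients are non-negative.

For $\lambda=1$, consider the entire function
\[
\Phi(\zeta)=\exp\left(v^\top\zeta+\tfrac12\zeta^\top M\zeta\right)=\sum_na_n\zeta^n,
\]
in multi-index notation. The monomials are orthogonal for the complex Gaussian measure. Hence, for $z\in(0,1]^k$,
\[
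\sum_nn!\,a_n^2z^n=\pi^{-k}\int_{\mathbb C^k}|\Phi(Z^{1/2}\zeta)|^2e^{-|\zeta|^2}d\zeta.
\]
Write $\zeta=x+iy$, $M_z=Z^{1/2}MZ^{1/2}$ and $v_z=Z^{1/2}v$. The integrand is
\[
\exp\{2v_z^\top x-x^\top(I-M_z)x-y^\top(I+M_z)y\},
\]
so the right-hand side equals
\[
\det(I-M_z)^{-1/2}\det(I+M_z)^{-1/2}\exp\{v_z^\top(I-M_z)^{-1}v_z\}.
\]
This is (\ref{pgfK}) with $\lambda=1$, which therefore has non-negative coefficients.

For $\lambda=1+\nu$ it remains to consider the factor
\[
K(z)=\det(I-ZMZM)^{-\nu/2}.
\]
If $M=q\,ee^\top$ has rank at most one, then $K(z)=\{1-q^2(\sum_ie_i^2z_i)^2\}^{-\nu/2}$. This has non-negative coefficients for every $\nu\ge0$, which proves the second statement of the theorem.

For general $M$, let $\nu$ be as in Appendix A. For $\zeta$ in the unit polydisc, put
\[
U_\zeta=[\zeta]M[\zeta],\qquad\Theta_\zeta=(I+U_\zeta)^{-1}-\tfrac12I.
\]
Since $\|U_\zeta\|<1$, the symmetric matrix $\Theta_\zeta$ has positive-definite real part. Moreover,
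\[
\Theta_\zeta+\overline{\Theta_\xi}=(I+U_\zeta)^{-1}(I-U_\zeta\overline{U_\xi})(I+\overline{U_\xi})^{-1},
\]
and $\det(I-U_\zeta\overline{U_\xi})=\det(I-ZMZM)$ for $z_i=\zeta_i\overline{\xi_i}$. Hence
\[
K(z)=\int\varphi_W(\zeta)\overline{\varphi_W(\xi)}\,\mathcal R_\nu(dW),\qquad\varphi_W(\zeta)=\det(I+U_\zeta)^{-\nu/2}e^{-\tr(\Theta_\zeta W)}.
\]
The branches agree because both sides equal $1$ at $\zeta=\xi=0$. We now extract the coefficient of $\zeta^n\overline\xi^{\,n}$ by Cauchy's formula on a smaller torus. Fubini's theorem applies, since $\re\Theta_\zeta$ is uniformly positive definite there. The coefficient of $z^n$ in $K$ is thus the integral of the squared modulus of the $n$th coefficient of $\varphi_W$, and is non-negative. This proves existence for $\lambda\in\mathbb N\cup[k,\infty)$ when $(I+2A)(I+2B)=I$.

Finally, let $A$ and $B$ satisfy (\ref{condK}). Define
\[
V=\{I+2A-(I+2B)^{-1}\}^{1/2},\qquad H=\begin{pmatrix}I+2A&V\\V&I\end{pmatrix}.
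\]
The Schur complement of the lower right block is $(I+2B)^{-1}\succ0$. Hence $H\succ0$, and the upper left block of $H^{-1}$ is $I+2B$. Apply the case already proved in dimension $2k$, with the matrices $(H-I)/2$ and $(H^{-1}-I)/2$ and the vector $(\alpha^\top,0)^\top$. This gives a count vector for every $\lambda\in\mathbb N\cup[2k,\infty)$. Setting the last $k$ arguments of its FCGF equal to zero gives (\ref{MehlerK}), which completes the proof. \qed

\end{document}
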